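\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\XX{\mathcal{X}}
\def\Y{\mathbb{Y}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Ent{\mathcal{E}}
\def\Var{\mathrm{Var}}
\def\I{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Concentration inequalities with the exact variance\\
for measures of a Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Z$ be the union of a Poisson process of closed sets and let
$\rho$ be a measure. We bound both tails of $\rho(Z)$ in terms of its actual
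variance. The upper tail is controlled by an infinitely divisible law with the
same variance, which strengthens a theorem of Gieringer and Last. For particles
of bounded measure we find the optimal bound: given the variance and the mean
uncovered mass, a binomial law maximizes all positive exponential moments.
For the lower tail, Bennett's inequality turns out to be false. We prove a
substitute which allows unbounded particles and whose leading constants are
optimal for both small and large deviations.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process of closed subsets of a locally compact
separable metric space $\Y$, with $\sigma$-finite intensity measure $\Lambda$.
Its points are called {\em particles}, and their union
\begin{align*}
Z:=\bigcup_{K\in\eta}K
\end{align*}
is the {\em Boolean model}; see \cite{LP,SW}. Given a measure $\rho$ on $\Y$ with
\begin{align}\label{first}
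\int\rho(K)\,\Lambda(dK)<\infty,
\end{align}
we are interested in the tails of the covered mass $F:=\rho(Z)$.
We write $\sigma^2:=\Var[F]$ and $\phi(z):=e^z-1-z$.

Exponential bounds for the volume of a stationary Boolean model go back to
Heinrich \cite{Hei}. Gieringer and Last \cite[Theorem 3.4]{GL} treated the
general case. Under an exponential moment condition they proved that
\begin{align}\label{GLbound}
\P(F-\E[F]\ge r)\le\exp\Big(\inf_{s}\Big(\int\phi(su)\,\nu^*(du)-sr\Big)\Big),\quad r>0,
\end{align}
where $\nu^*$ is the explicit measure recalled in \eqref{nus} below. This
sharpens what follows from the logarithmic Sobolev inequality of \cite{Wu}.
Lower tails and cylinder processes were studied in \cite{Gie,BBGT,GST}.
For small $r$, the exponent in \eqref{GLbound} is that of a normal law with
variance $\int u^2\,\nu^*(du)$, and this is not the variance of $F$.
In a stationary model with volume fraction $p$ it is too large by a factor
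of at least $1/(1-p)$.

In this paper we remove this loss. Theorem \ref{tupper} replaces $\nu^*$ by an
explicit measure $\nu^\circ\le\nu^*$ with $\int u^2\,\nu^\circ(du)=\sigma^2$.
It needs only second moments and covers a larger class of test functions than
the exponentials. We then determine the best possible bound when $\rho$ is
finite and all particles have measure at most $a$. With $m:=\rho(\Y)-\E[F]$,
$\beta:=\sigma^2/(am)$ and $n:=m/(a(1-\beta))$, Theorem \ref{tbinomial} states that
\begin{align*}
\E\big[e^{s(F-\E[F])}\big]\le\big((1-\beta)e^{-as\beta}+\beta e^{as(1-\beta)}\big)^n,\quad s\ge0.
\end{align*}
For all $a>0$, $\beta\in(0,1)$ and $n\in\N$ there is a Boolean model for which
equality holds for every $s$. Finally, Theorem \ref{tlower} shows that
\begin{align*}
\P(F-\E[F]\le-r)\le\exp\Big(-\frac{r}{2a}\,\omega\Big(\frac{ar}{\sigma^2}\Big)\Big),\quad r>0,
\end{align*}
where $\omega$ is Lambert's function, the inverse of $w\mapsto we^w$ on $[0,\infty)$.
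Here $a$ need only bound the {\em average} measure of the particles through a
point. The exponent behaves like $r^2/(2\sigma^2)$ when $ar/\sigma^2$ is small
and like $(r/2a)\log(ar/\sigma^2)$ when it is large. Both constants are optimal,
although the second is only half of the one in Bennett's inequality.

The proof of \eqref{GLbound} bounds the integrand of a covariance identity
by its worst case. Our first result instead averages a similar integrand by
means of the Harris--FKG inequality, and holds for increasing submodular
Poisson functionals in general. The second comes from the analysis of an
extremal counterexample, and the third from an entropy formula.

\section{Concentration of submodular Poisson functionals}\label{general}

Let $\Lambda$ be a $\sigma$-finite measure on a Borel space $(\X,\XX)$. We write
$\mathbf{N}$ for the space of counting measures on $\X$ and $\Pi_\Lambda$ for
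the law of a Poisson process with intensity measure $\Lambda$; see \cite{LP}.
Let $\hat\eta$ be a Poisson process on $\X\times[0,1]$ with intensity measure
$\Lambda(dx)\,dt$, and put $\eta_t:=\hat\eta(\cdot\times[0,t])$,
$\eta_{t-}:=\hat\eta(\cdot\times[0,t))$ and $\eta:=\eta_1$. Martingales refer to
the filtration generated by $(\eta_t)$.

For a measurable $f\colon\mathbf{N}\to\R$ let $D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$.
We call $f$ {\em increasing} if $D_xf\ge0$ for all $x$, {\em decreasing} if $-f$ is
increasing, and {\em submodular} if $D_xf$ is decreasing for all $x$.
For $F=f(\eta)\in L^2(\P)$ we put $D_xF:=D_xf(\eta)$ and
\begin{align*}
H_t(x):=\int D_xf(\eta_{t-}+\mu)\,\Pi_{(1-t)\Lambda}(d\mu),\qquad
\sigma^2(x):=\int_0^1\E\big[H_t(x)^2\big]\,dt.
\end{align*}
We need the Clark--Ocone formula (see \cite{Wu,LP11}) and the Harris--FKG
inequality (see \cite[Theorem 20.4]{LP}).

\begin{Prop}\label{tools}
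{\rm (i)} If $F=f(\eta)\in L^2(\P)$, then the martingale $M_t:=\E[F\mid\eta_t]-\E[F]$
is the It\^o integral of $H$ over $\X\times[0,t]$ with respect to the compensated
process $\hat\eta(d(x,r))-\Lambda(dx)\,dr$. In particular,
$\Var[F]=\int\sigma^2(x)\,\Lambda(dx)$.

{\rm (ii)} If $f_1$ is increasing, $f_2$ is decreasing and both are bounded, then
$\E[f_1(\eta)f_2(\eta)]\le\E[f_1(\eta)]\,\E[f_2(\eta)]$.
\end{Prop}

For a measure $\nu$ on $(0,\infty)$ with $\int w^2\,\nu(dw)<\infty$, let $X_\nu$
be a centred infinitely divisible random variable with L\'evy measure $\nu$ and
no Gaussian part. Thus $\log\E[e^{sX_\nu}]=\int\phi(sw)\,\nu(dw)\in[0,\infty]$
for $s\ge0$. Let $\G$ consist of all functions $g\colon\R\to\R$ with a convex
and Lipschitz derivative, together with the functions $z\mapsto e^{sz}$, $s>0$.
Note that $z\mapsto(z-w)_+^2$ belongs to $\G$ for every $w\in\R$.

\begin{Theorem}\label{tgeneral}
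Let $f$ be increasing and submodular, with $F=f(\eta)\in L^2(\P)$ and
$DF\in L^2(\P\otimes\Lambda)$. Let $u\colon\X\to[0,\infty)$ be measurable with
$D_xf\le u(x)$ for $\Lambda$-a.e.\ $x$, and define (with $0/0:=0$)
\begin{align*}
\nu:=\int\I\{u(x)\in\cdot\}\frac{\sigma^2(x)}{u(x)^2}\,\Lambda(dx).
\end{align*}
Then $\Var[X_\nu]=\Var[F]$ and $\E[g(F-\E[F])]\le\E[g(X_\nu)]$ for all $g\in\G$.
\end{Theorem}
\begin{proof}
The variances agree by Proposition \ref{tools}(i). Suppose first that $g''$ exists
and is bounded, increasing and Lipschitz. Then
\begin{align*}
g(z+w)-g(z)-wg'(z)=w^2R(z,w),\qquad R(z,w):=\int_0^1(1-t)g''(z+tw)\,dt,
\end{align*}
and $R$ is bounded, Lipschitz and increasing in both arguments. For fixed $t$ we
have $\eta_{t-}=\eta_t$ almost surely. Moreover, $M_t$ is an increasing function
of $\eta_t$, while $H_t(x)\in[0,u(x)]$ is a decreasing one. Hence Proposition
\ref{tools}(ii) gives, for every $z\in\R$,
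\begin{align}\label{decouple}
\E\big[H_t(x)^2R(z+M_t,H_t(x))\big]\le\E\big[H_t(x)^2\big]\,\E\big[R(z+M_t,u(x))\big].
\end{align}

Define $\nu_t$ like $\nu$, with $\E[H_t(x)^2]$ in place of $\sigma^2(x)$.
By Jensen's inequality,
\begin{align*}
\int w^2\,\nu_t(dw)=\int\E\big[H_t(x)^2\big]\,\Lambda(dx)
\le c:=\int\E\big[(D_xF)^2\big]\,\Lambda(dx).
\end{align*}
Let $(X_t)_{t\in[0,1]}$ be a centred process with independent increments, jump
intensity $\nu_t(dw)\,dt$, no Gaussian part and $X_0=0$, independent of $\hat\eta$.
Then $X_1$ has the law of $X_\nu$. Put $G(t,t'):=\E[g(M_t+X_1-X_{t'})]$.
Fix $t<t'$ and let $U:=X_1-X_{t'}$. We apply It\^o's formula on $[t,t']$, first to $M$
given $U$, using \eqref{decouple}, and then to $X-X_t$ given $(U,M_t)$. This yields
\begin{align*}
G(t',t')-G(t,t')&\le\int_t^{t'}\!\!\int w^2\,\E[R(U+M_r,w)]\,\nu_r(dw)\,dr,\\
G(t,t)-G(t,t')&=\int_t^{t'}\!\!\int w^2\,\E[R(U+M_t+X_r-X_t,w)]\,\nu_r(dw)\,dr.
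\end{align*}
Both $M_r-M_t$ and $X_r-X_t$ have second moment at most $c(t'-t)$. Since $R$ is
Lipschitz, $G(t',t')-G(t,t)\le C(t'-t)^{3/2}$ with $C$ depending only on $g$ and $c$.
Summing over a partition of $[0,1]$ and letting its mesh tend to zero, we get
$G(1,1)\le G(0,0)$, which is the assertion.

If $g'$ is convex and Lipschitz, then convolutions of $g$ with symmetric
mollifiers are of the type just treated and converge uniformly to $g$.
Exponentials follow from Fubini's theorem and the identity
$e^{sz}=\frac{s^3}{2}\int_\R(z-w)_+^2e^{sw}\,dw$.
\end{proof}

For constant $u$ and exponential $g$, the theorem is Bennett's inequality with the
exact variance. An argument of Pinelis \cite{Pin} and Bentkus \cite{Ben} also
gives a comparison with the Poisson tail itself.

\begin{Cor}\label{cpoisson}
In Theorem \ref{tgeneral} assume that $u\equiv a>0$ and $\Var[F]>0$. Let $Y$ be
Poisson distributed with mean $\Var[F]/a^2$. Then
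\begin{align*}
\P\big(F-\E[F]\ge a(j-\E[Y])\big)\le\frac{e^2}{2}\,\P(Y\ge j),\quad j\in\N.
\end{align*}
\end{Cor}
\begin{proof}
Here $X_\nu$ has the law of $a(Y-\E[Y])$. The sequence $\P(Y\ge i)$, $i\in\mathbb{Z}$,
is log-concave, so there is a $\lambda>0$ with
$\P(Y\ge z)\le\P(Y\ge j)e^{-\lambda(z-j)}$ for all $z\in\R$. Let $w:=j-2/\lambda$.
By Markov's inequality and Theorem \ref{tgeneral}, the probability in question is at most
\begin{align*}
\frac{\E[(Y-w)_+^2]}{(j-w)^2}=\frac{\lambda^2}{2}\int_0^\infty t\,\P(Y\ge w+t)\,dt
\le\frac{e^2}{2}\,\P(Y\ge j).
\end{align*}
\end{proof}

\begin{Rem}\rm
The FKG inequality was used for decoupling in \cite{CVZ}, where Chernoff bounds
in terms of the mean are proved for submodular functions on the cube, and in
\cite[Section 3]{BP} for the lower tail of increasing supermodular Poisson functionals.
Convex comparisons under almost sure bounds on $H$ can be found in \cite{KMP}, and
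variance bounds for increasing submodular functionals in \cite{NPY}.
\end{Rem}

For the lower tail, the correlation inequality points in the wrong direction.
We shall use a known entropy formula instead (cf.\ \cite{Zha}), and include its
short derivation. Let
\begin{align*}
\ell(v):=(1-v)\log(1-v)+v,\quad v\in[0,1).
\end{align*}

\begin{Lemma}\label{lentropy}
Let $\Lambda$ be finite, let $f$ be bounded and increasing, and let $s>0$.
Let $\P_s$ have density $e^{-sF}/\E[e^{-sF}]$ with respect to $\P$, and write $\E_s$
for its expectation. There is a predictable process $v_t(x)\in[0,1)$ such that
\begin{align}\label{entropy}
\log\E\big[e^{-s(F-\E[F])}\big]=s(\E[F]-\E_s[F])-\Ent,\qquad
\Ent:=\E_s\int_0^1\!\!\int\ell(v_t(x))\,\Lambda(dx)\,dt,
\end{align}
and such that for each $A\in\XX$, with $b_t(A):=\int_0^t\int_Av_r(x)\,\Lambda(dx)\,dr$,
\begin{align*}
N_t(A):=\I\{\eta_t(A)=0\}\exp\big(-(1-t)\Lambda(A)-b_t(A)\big)
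\end{align*}
is a $\P_s$-martingale with mean $e^{-\Lambda(A)}$.
\end{Lemma}
\begin{proof}
Put $\Phi_t(\mu):=\int e^{-sf(\mu+\mu')}\,\Pi_{(1-t)\Lambda}(d\mu')$ and
$v_t(x):=1-\Phi_t(\eta_{t-}+\delta_x)/\Phi_t(\eta_{t-})$. Then $v$ is nonnegative and
bounded away from $1$. By Proposition \ref{tools}(i), the density process
$L_t=\Phi_t(\eta_t)/\Phi_0(0)$ has the integrand $-L_{t-}v_t(x)$, whence
\begin{align*}
\log L_1=\int\log(1-v_t(x))\,\hat\eta(d(x,t))+\int_0^1\!\!\int v_t(x)\,\Lambda(dx)\,dt.
\end{align*}
By Girsanov's theorem \cite[Chapter VIII]{Bre}, the $\P_s$-compensator of $\hat\eta$
is $(1-v_t(x))\,\Lambda(dx)\,dt$. Thus $\E_s[\log L_1]=\Ent$, which is \eqref{entropy}.
Finally, $e^{\Lambda(A)}N_t(A)$ is bounded and is the stochastic exponential of the
$\P_s$-martingale $t\Lambda(A)-b_t(A)-\eta_t(A)$.
\end{proof}

\section{General Boolean models: the upper tail}\label{supper}

We adopt the setting of \cite[Section 3]{GL}. Thus $\rho$ is a Borel measure on $\Y$,
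not necessarily $\sigma$-finite, and $\F'$ is a class of closed sets which is Borel
for the Fell topology and stable under finite unions, and on which $K\mapsto\rho(K)$
is finite and measurable. We take $\X=\F'$ and assume \eqref{first} throughout.

Fix measurable sets $\F_j\uparrow\F'$ with $\Lambda(\F_j)<\infty$ and write $Z(\mu)$ for
the union of the particles of $\mu$. Let $\mathbf{N}_0$ be the set of all $\mu$ which are
finite on every $\F_j$ and satisfy $\rho(Z(\mu))<\infty$. Put $f(\mu):=\rho(Z(\mu))$ on
$\mathbf{N}_0$ and $f(\mu):=0$ elsewhere. This function is measurable by
\cite[Lemma 3.1]{GL}, and $F=\rho(Z)=f(\eta)$ almost surely. Adding a particle does not
affect membership of $\mathbf{N}_0$, so
\begin{align}\label{diff}
D_Kf(\mu)=\I\{\mu\in\mathbf{N}_0\}\,\rho(K\setminus Z(\mu)).
\end{align}
Hence $f$ is increasing and submodular, and $D_Kf\le\rho(K)$.

For $x,y\in\Y$ let $\F'_y:=\{K\in\F':y\in K\}$ and
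\begin{align*}
\gamma(y):=\Lambda(\F'_y),\qquad\gamma(x,y):=\Lambda(\F'_x\cap\F'_y),\qquad
q(y):=e^{-\gamma(y)}=\P(y\notin Z).
\end{align*}
By \eqref{first} and Fubini's theorem, $\gamma$ is finite $\rho$-a.e.\ on every set of
finite $\rho$-measure, and we ignore the points where it is infinite. Put
\begin{align*}
\chi(x,y):=q(x)q(y)\int_0^1e^{t\gamma(x,y)}\,dt,\qquad
\Gamma(x,y):=q(x)q(y)\big(e^{\gamma(x,y)}-1\big).
\end{align*}
Then $\Gamma(x,y)=\gamma(x,y)\chi(x,y)\ge0$ is the covariance of $\I\{x\in Z\}$ and
$\I\{y\in Z\}$. The function $\tau(z):=\int_0^1e^{-tz}\,dt=(1-e^{-z})/z$ is convex and
decreasing. Since $\gamma(x,y)\le\gamma(y)$,
\begin{align}\label{chibound}
\chi(x,y)\le q(x)\,\tau(\gamma(y)).
\end{align}

\begin{Lemma}\label{lvar}
For every $K\in\F'$,
\begin{align*}
\sigma^2(K)=\int_K\int_K\chi(x,y)\,\rho(dx)\,\rho(dy).
\end{align*}
If $\rho$ is finite and $\rho(K)\le a$ for $\Lambda$-a.e.\ $K$, then for every Borel set $T$,
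\begin{align}\label{varbound}
\Var[\rho(Z\cap T)]=\int_T\int_T\Gamma(x,y)\,\rho(dx)\,\rho(dy)\le a\int_Tq(1-q)\,d\rho.
\end{align}
\end{Lemma}
\begin{proof}
By \eqref{diff}, almost surely
$H_t(K)=\int_K\I\{\eta_t(\F'_y)=0\}e^{-(1-t)\gamma(y)}\,\rho(dy)$. The product of the
integrands at $x$ and $y$ has mean $q(x)q(y)e^{t\gamma(x,y)}$, which gives the first claim.
Taking the geometric mean of \eqref{chibound} and its symmetric counterpart, we get
$2\chi(x,y)\le q(x)\tau(\gamma(x))+q(y)\tau(\gamma(y))$. Now \eqref{varbound} follows from
$\int\gamma(x,y)\,\rho(dx)\le a\gamma(y)$ and $\gamma\,\tau(\gamma)=1-q$.
\end{proof}

Let $\rho^*(K):=\int_K\tau(\gamma)\,d\rho$. The measure in \eqref{GLbound} and its
replacement are
\begin{align}\label{nus}
\nu^*:=\int\I\{\rho(K)\in\cdot\}\frac{\rho^*(K)}{\rho(K)}\,\Lambda(dK),\qquad
\nu^\circ:=\int\I\{\rho(K)\in\cdot\}\frac{\sigma^2(K)}{\rho(K)^2}\,\Lambda(dK).
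\end{align}

\begin{Theorem}\label{tupper}
Assume that $\int\rho(K)^2\,\Lambda(dK)<\infty$. Then
$\E[g(F-\E[F])]\le\E[g(X_{\nu^\circ})]$ for all $g\in\G$. In particular,
\begin{align*}
\P(F-\E[F]\ge r)\le\exp\Big(\inf_{s\ge0}\Big(\int\phi(su)\,\nu^\circ(du)-sr\Big)\Big),\quad r>0.
\end{align*}
Moreover, $\int u^2\,\nu^\circ(du)=\sigma^2$ and $\nu^\circ\le(\sup_yq(y))\,\nu^*\le\nu^*$.
\end{Theorem}
\begin{proof}
We have $0\le F\le\int\rho(K)\,\eta(dK)\in L^2(\P)$, and $DF\in L^2(\P\otimes\Lambda)$ by
\eqref{diff}. So Theorem \ref{tgeneral} applies with $u(K)=\rho(K)$, and the tail bound
follows from Markov's inequality. Lemma \ref{lvar} and \eqref{chibound} give
$\sigma^2(K)\le\rho^*(K)\int_Kq\,d\rho$, which proves the last claim.
\end{proof}

The moment assumption is weaker than the one in \cite[Theorem 3.4]{GL}.
If $\rho(K)\le a$ for $\Lambda$-a.e.\ $K$, then Corollary \ref{cpoisson} applies as well.

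An infinitely divisible comparison law cannot reflect the constraint $F\le\rho(\Y)$.
To obtain the optimal bound for bounded particles we first treat finite spaces.
Fix $s>0$ and define, for $z\in[0,1]$,
\begin{align*}
h(z):=-\frac{\log(1-(1-e^{-s})z)}{z}=\sum_{j\ge1}\frac{(1-e^{-s})^j}{j}z^{j-1},\qquad
k(z):=h(z)+(1-z)h'(z).
\end{align*}
The functions $h,h',h''$ are positive, and direct differentiation shows that
\begin{align}\label{hprop}
k'(z)=(1-z)h''(z),\qquad k(z)\le k(1)=s,\qquad\phi(zh(z))=z^2h'(z).
\end{align}
For $T\subset\Y$ and $\pi\colon\Y\to[0,1]$ put
$\Psi(T):=\log\E\big[e^{-s\rho(T\setminus Z)}\big]$ and
\begin{align*}
B(T,\pi):=\int_T\int_Th'(\pi(x)\vee\pi(y))\,\Gamma(x,y)\,\rho(dx)\,\rho(dy)-\int_Tk(\pi)\,q\,d\rho.
\end{align*}
We need the next result only for constant $\pi$, but its proof depends on allowing
$\pi$ to vary. Induction by deletion with a site-dependent hypothesis is in the
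spirit of the bounds for independent sets in \cite{SSSZ}.

\begin{Prop}\label{pfinite}
Let $\Y$ be a finite set whose points have positive finite $\rho$-measure. Let $\Lambda$
be a finite measure on the nonempty sets $K\subset\Y$ with $\rho(K)\le1$. Then
$\Psi(\Y)\le B(\Y,\pi)$ for every $\pi\colon\Y\to[0,1]$.
\end{Prop}
\begin{proof}
We use induction on the number of points, the empty space being trivial. Suppose that
the assertion fails on $\Y$ for some intensity measure $\Lambda_0$. The difference
$\Psi(\Y)-B(\Y,\pi)$ is continuous on the compact set of all pairs $(\Lambda,\pi)$ with
$0\le\Lambda\le\Lambda_0$. Let $(\Lambda,\pi)$ be a maximizer, so that
$\Psi(\Y)>B(\Y,\pi)$. Then $\Lambda\ne0$, since otherwise
$B(\Y,\pi)=-\int k(\pi)\,d\rho\ge-s\rho(\Y)=\Psi(\Y)$. Call $K$ {\em active} if
$\Lambda\{K\}>0$.

{\em Step 1: varying $\Lambda$.} Let $K$ be active, and put
\begin{align*}
\theta_K:=\Psi(\Y\setminus K)-\Psi(\Y),\qquad\Delta_K:=B(\Y\setminus K,\pi)-B(\Y,\pi).
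\end{align*}
The nonempty traces of the particles on $\Y\setminus K$ form a model with the same
functions $q$ and $\Gamma$. By the induction hypothesis
$\Psi(\Y\setminus K)\le B(\Y\setminus K,\pi)$, and hence $0\le\theta_K<\Delta_K$.

Let $\partial$ denote differentiation with respect to $\Lambda\{K\}$. Conditioning on
whether $K\in\eta$ gives $\partial\Psi(\Y)=e^{\theta_K}-1$. Furthermore
$\partial q(y)=-\I\{y\in K\}q(y)$ and
\begin{align*}
\partial\Gamma(x,y)=-\I\{x\in K\text{ or }y\in K\}\,\Gamma(x,y)+\I\{x,y\in K\}\,q(x)q(y).
\end{align*}
Thus $\partial B(\Y,\pi)=\Delta_K+Q_K$, where
\begin{align*}
Q_K:=\int_K\int_Kh'(\pi(x)\vee\pi(y))\,q(x)q(y)\,\rho(dx)\,\rho(dy)
\ge\Big(\int_K\sqrt{h'(\pi)}\,q\,d\rho\Big)^2.
\end{align*}
Since we are free to decrease $\Lambda\{K\}$, maximality implies that
$e^{\theta_K}-1\ge\Delta_K+Q_K$. As $\theta_K<\Delta_K$, we conclude that
\begin{align}\label{step1}
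\sqrt{\phi(\Delta_K)}>\int_K\sqrt{h'(\pi)}\,q\,d\rho\quad\text{for every active $K$}.
\end{align}

{\em Step 2: varying $\pi$.} For a value $z$ of $\pi$ and a set $T\subset\{\pi=z\}$ let
\begin{align*}
\Gamma_z(T):=\iint\I\{\pi(x)\vee\pi(y)=z\}\,\I\{x\in T\text{ or }y\in T\}\,
\Gamma(x,y)\,\rho(dx)\,\rho(dy).
\end{align*}
If $z<1$, then raising $\pi$ on $T$ by a small $\varepsilon>0$ changes $B(\Y,\pi)$ by
\begin{align*}
(h'(z+\varepsilon)-h'(z))\,\Gamma_z(T)-(k(z+\varepsilon)-k(z))\int_Tq\,d\rho.
\end{align*}
By maximality this is nonnegative. Dividing by $\varepsilon\downarrow0$ and using
\eqref{hprop}, we obtain
\begin{align}\label{level}
\Gamma_z(T)\ge(1-z)\int_Tq\,d\rho,
\end{align}
which is trivially true for $z=1$ as well. We use this twice. First,
\begin{align}\label{step2a}
\Delta_K=\int_Kk(\pi)\,q\,d\rho-\sum_zh'(z)\iint\I\{\pi(x)\vee\pi(y)=z\}\,
\I\{x\in K\text{ or }y\in K\}\,\Gamma\,d\rho^2
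\le\int_Kh(\pi)\,q\,d\rho,
\end{align}
because the double integral is at least $\Gamma_z(K\cap\{\pi=z\})$. Second, we apply
\eqref{level} to the full level sets of $\pi$ and sum over all levels up to a given
$z\in[0,1]$. Together with \eqref{varbound} this gives
\begin{align*}
\int_{\{\pi\le z\}}q(1-\pi)\,d\rho\le\iint_{\{\pi\le z\}^2}\Gamma\,d\rho^2
\le\int_{\{\pi\le z\}}q(1-q)\,d\rho,
\end{align*}
that is,
\begin{align}\label{step2b}
\int_{\{\pi\le z\}}q(q-\pi)\,d\rho\le0,\quad z\in[0,1].
\end{align}
The case $z=0$ shows that $\pi>0$ everywhere.

{\em Step 3: choosing a particle.} The function $\psi(z):=z^{-2}\log(1/z)$ decreases on
$(0,1]$ and vanishes at $1$. Integrating \eqref{step2b} against $-\psi'(z)\,dz$ yields
$\int\psi(\pi)\,q(q-\pi)\,d\rho\le0$. On the other hand, we have pointwise
\begin{align*}
\psi(\pi)\,q(q-\pi)\ge\gamma\cdot\Big(\frac q\pi-1\Big).
\end{align*}
This is obvious if $q=1$ or $\pi=1$. Otherwise it holds because $\gamma=\log(1/q)$ and
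$z/\log(1/z)$ increases on $(0,1)$, so that
$(q/\gamma)(q-\pi)\ge\pi(q-\pi)/\log(1/\pi)$. Consequently
\begin{align*}
\int\int_K\Big(\frac q\pi-1\Big)\,d\rho\,\Lambda(dK)=\int\gamma\cdot\Big(\frac q\pi-1\Big)\,d\rho\le0.
\end{align*}
Since $\Lambda\ne0$, some active $K$ satisfies $\int_K(q/\pi)\,d\rho\le\rho(K)\le1$.

{\em Step 4: the contradiction.} On $[0,\infty)$ the function $\sqrt\phi$ is increasing
and vanishes at $0$. It is convex, since
$2\phi(t)\phi''(t)-\phi'(t)^2=2e^t(\sinh t-t)\ge0$. So Jensen's inequality for
$\sqrt\phi$ is valid for measures of mass at most $1$, such as $(q/\pi)\,d\rho$ on the
particle $K$ from Step 3. By \eqref{step2a} and \eqref{hprop},
\begin{align*}
\sqrt{\phi(\Delta_K)}\le\int_K\sqrt{\phi(\pi h(\pi))}\,\frac q\pi\,d\rho
=\int_K\sqrt{h'(\pi)}\,q\,d\rho.
\end{align*}
This contradicts \eqref{step1}.
\end{proof}

For $z\in[0,1]$ and $\beta\in(0,1)$ let
\begin{align*}
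I(z,\beta):=z\log\frac z\beta+(1-z)\log\frac{1-z}{1-\beta}.
\end{align*}

\begin{Theorem}\label{tbinomial}
Assume that $0<\rho(\Y)<\infty$ and that $a>0$ satisfies $\rho(K)\le a$ for
$\Lambda$-a.e.\ $K$. Let $m:=\rho(\Y)-\E[F]$, let $\beta\in(0,1)$ satisfy
$\sigma^2\le am\beta$, and put $n:=m/(a(1-\beta))$. Then
\begin{align}\label{binmgf}
\E\big[e^{s(F-\E[F])}\big]&\le\big((1-\beta)e^{-as\beta}+\beta e^{as(1-\beta)}\big)^n,&&s\ge0,\\
\label{bintail}
\P(F-\E[F]\ge r)&\le\exp\Big(-n\,I\Big(\beta+(1-\beta)\frac rm,\beta\Big)\Big),&&0\le r\le m.
\end{align}
If $\sigma^2>0$, then $\beta=\sigma^2/(am)$ is admissible.
\end{Theorem}
\begin{proof}
The last claim follows from \eqref{varbound}, since $m=\int q\,d\rho$ and $q>0$ holds
$\rho$-a.e. For the others we may assume that $a=1$ and $s>0$.

Let $Y_1,Y_2,\ldots$ be independent with law $\rho/\rho(\Y)$ and independent of $\eta$,
and put $\rho_j:=\rho(\Y)j^{-1}\sum_{i\le j}\delta_{Y_i}$. Fix $c>1$ and let $Z_j$ be the
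union of all $K\in\eta$ with $\rho_j(K)\le c$. By the law of large numbers, applied
given $\eta$, almost surely $\rho_j(C)\to\rho(C)$ for $C=Z$ and for each of the countably
many finite unions $C$ of particles. In particular every particle is eventually
contained in $Z_j$, and $F_j:=\rho_j(Z_j)\to F$. By Fubini's theorem we can fix a
realization of $(Y_i)$ for which all $\gamma(Y_i)$ are finite and $F_j\to F$ almost surely.

Proposition \ref{pfinite} applies to the set $\{Y_1,\ldots,Y_j\}$, the measure $\rho_j/c$
and the nonempty traces of the particles forming $Z_j$. With $\pi\equiv z:=1-\beta$ it gives
\begin{align*}
\log\E\big[e^{-s(\rho(\Y)-F_j)/c}\big]\le h'(z)\frac{\Var[F_j]}{c^2}-k(z)\frac{\rho(\Y)-\E[F_j]}{c}.
\end{align*}
As $0\le F_j\le\rho(\Y)$, we can let $j\to\infty$ and then $c\downarrow1$.
Using $\sigma^2\le(1-z)m$ we find
\begin{align}\label{hform}
\log\E\big[e^{-s(\rho(\Y)-F)}\big]\le-m\,h(1-\beta)=n\log\big(\beta+(1-\beta)e^{-s}\big).
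\end{align}
Adding $sm=sn(1-\beta)$ yields \eqref{binmgf}. Markov's inequality and the usual
optimization over $s$ for the binomial law give \eqref{bintail}.
\end{proof}

\begin{Ex}\label{ebinomial}\rm
Let $\Y=\{1,\ldots,n\}$, let each point have measure $a$, and let each singleton have
intensity $-\log(1-\beta)$. Then $F/a$ is binomial with parameters $n$ and $\beta$, so
that $m=na(1-\beta)$ and $\sigma^2=am\beta$. Hence \eqref{binmgf} is an equality for all $s$.
By Cram\'er's theorem, the rate $I$ in \eqref{bintail} cannot be increased for any value
of $\beta$ and $r/m$. The range $r\le m$ is complete, since $F-\E[F]\le m$.
\end{Ex}

\begin{Rem}\rm
Let $p:=\E[F]/\rho(\Y)>0$. By \eqref{varbound} and Jensen's inequality, $\beta=p$ is always
admissible. This choice gives $n=\rho(\Y)/a$ and recovers, for Boolean models, the bound
for read-$k$ families in \cite{GLSS}. By \eqref{hform}, our bound is strictly better as
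soon as $\sigma^2<amp$. In a finite model one can also apply Janson's inequality
\cite{Jan} to the uncovered mass. There the variance is replaced by
$\sigma^2+\iint\I\{\gamma(x,y)>0\}q(x)q(y)\,\rho(dx)\,\rho(dy)$. That inequality uses
different information and can be the better one when uncovered points are very rare.
However, the additional term equals $m^2$ whenever any two points can be covered by a
common particle.
\end{Rem}

\section{General Boolean models: the lower tail}\label{slower}

We keep the setting of Section \ref{supper} and assume in addition that $\rho$ is
$\sigma$-finite. Instead of bounded particles we only require a number $a>0$ such that
\begin{align}\label{average}
\int_{\F'_y}\rho(K)\,\Lambda(dK)\le a\gamma(y),\quad\rho\text{-a.e.\ }y\in\Y.
\end{align}
Integration with respect to $\rho$ shows that
$\int\rho(K)^2\,\Lambda(dK)\le a\int\rho(K)\,\Lambda(dK)$, so $F\in L^2(\P)$.

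The following lemma bounds the effect of exponential tilting in two ways. One involves
the variance. The other shares out the entropy among the points of $\Y$, much as
Shearer's inequality does in \cite{GLSS}.

\begin{Lemma}\label{lthree}
Assume \eqref{average}, and let $\Lambda$ and $\rho$ be finite. Let $s>0$ and use the
notation of Lemma \ref{lentropy}. There is a finite measure $\zeta$ on $[0,\infty)$ with
bounded support such that
\begin{align}
\int(e^b-1)\,\zeta(db)&=\E[F]-\E_s[F],\label{z1}\\
\int b\,\zeta(db)&\le\sigma\sqrt{2\Ent},\label{z2}\\
\int(be^b-e^b+1)\,\zeta(db)&\le a\Ent.\label{z3}
\end{align}
\end{Lemma}
\begin{proof}
Write $b_t(y):=b_t(\F'_y)$ and $N_t(y):=N_t(\F'_y)$, and let
$\dot b_t(y):=\int_{\F'_y}v_t(K)\,\Lambda(dK)$. Define
\begin{align*}
\zeta:=\int\E_s\big[N_1(y)\I\{b_1(y)\in\cdot\}\big]\,\rho(dy).
\end{align*}
Since $N_1(y)e^{b_1(y)}=\I\{y\notin Z\}$ and $\E_s[N_1(y)]=q(y)$, we have \eqref{z1}.

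By the martingale property and Fubini's theorem,
\begin{align*}
\int b\,\zeta(db)=\int\E_s\int_0^1N_t(y)\dot b_t(y)\,dt\,\rho(dy)
=\E_s\int_0^1\!\!\int v_t(K)\Big(\int_KN_t\,d\rho\Big)\,\Lambda(dK)\,dt.
\end{align*}
As $v\ge0$, we have $b_t(\F'_x\cup\F'_y)\le b_t(x)+b_t(y)$, and therefore
\begin{align*}
\E_s[N_t(x)N_t(y)]\le e^{-(1-t)\gamma(x,y)}\,\E_s\big[N_t(\F'_x\cup\F'_y)\big]=q(x)q(y)e^{t\gamma(x,y)}.
\end{align*}
By Lemma \ref{lvar} it follows that $\E_s\int_0^1(\int_KN_t\,d\rho)^2\,dt\le\sigma^2(K)$.
The Cauchy--Schwarz inequality and $v^2\le2\ell(v)$ now give \eqref{z2}.

We turn to \eqref{z3}. For $\rho$-a.e.\ $y$, the particles $K\in\F'_y$ with $\rho(K)=0$
form a $\Lambda$-null set, and we put
$c_t(y):=\int_{\F'_y}\ell(v_t(K))\rho(K)^{-1}\,\Lambda(dK)$. Using first
$\rho(K\setminus Z(\eta_t))\le\rho(K)$ and then the martingale property, we get
\begin{align}\nonumber
\Ent&\ge\int\E_s\int_0^1\I\{\eta_t(\F'_y)=0\}\,c_t(y)\,dt\,\rho(dy)\\
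&=\int\E_s\Big[N_1(y)\int_0^1e^{(1-t)\gamma(y)+b_t(y)}c_t(y)\,dt\Big]\,\rho(dy).\label{share}
\end{align}
We bound the inner integral pathwise, for a fixed $y$ which we drop from the notation.
The tangent inequality for the convex function $\ell$ reads
$\ell(v)\ge\theta(v-1)+1-e^{-\theta}$ for $\theta\ge0$. With $\theta\rho(K)/a$ in place of
$\theta$ it becomes
\begin{align*}
\frac{a\,\ell(v)}{\rho(K)}\ge\theta(v-1)+\theta\,\tau\Big(\frac{\theta\rho(K)}{a}\Big).
\end{align*}
We integrate over $\F'_y$. Since $\tau$ is convex and decreasing, Jensen's inequality
and \eqref{average} yield
\begin{align*}
ac_t\ge\theta(\dot b_t-\gamma)+\gamma(1-e^{-\theta}),\quad\theta\ge0.
\end{align*}
Choose $\theta=\theta_t:=\log\big(1+e^{-(1-t)\gamma}(e^{b_1}-1)\big)$. Then
$\dot\theta_t=\gamma(1-e^{-\theta_t})$, so that
\begin{align*}
a\int_0^1e^{(1-t)\gamma+b_t}c_t\,dt\ge\Big[\theta_te^{(1-t)\gamma+b_t}\Big]_{t=0}^{t=1}
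=b_1e^{b_1}-e^\gamma\theta_0\ge b_1e^{b_1}-e^{b_1}+1.
\end{align*}
Inserting this into \eqref{share} proves \eqref{z3}.
\end{proof}

\begin{Theorem}\label{tlower}
Assume that $\rho$ is $\sigma$-finite, that \eqref{average} holds and that $\sigma^2>0$. Then
\begin{align}\label{lowmgf}
\log\E\big[e^{-s(F-\E[F])}\big]\le\frac{\sigma^2s^2e^{2as}}{2(1+as)}
\min\Big\{1,\frac{4e^2}{(1+as)^2}\Big\},\quad s\ge0,
\end{align}
and, for all $r>0$,
\begin{align}\label{lowtail}
\P(F-\E[F]\le-r)\le\exp\Big(-\frac{r}{2a}\,\omega\Big(\frac{ar}{\sigma^2}\Big)\Big)
\le\exp\Big(-\frac{r^2}{2(\sigma^2+ar)}\Big).
\end{align}
\end{Theorem}
\begin{proof}
For $\lambda>0$ let $\kappa(\lambda):=e^{\lambda-1}\min\{1,2e/\lambda\}$. We claim that
\begin{align}\label{kappa}
\lambda(e^b-1)-(be^b-e^b+1)=\int_0^b(\lambda-t)e^t\,dt\le\kappa(\lambda)\,b,\quad b\ge0.
\end{align}
The integrand increases up to its maximum $e^{\lambda-1}$ at $t=\lambda-1$, which settles
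the case $\lambda\le2e$. Let $\lambda>2e$. If $b\ge\lambda/2$, the integral is at most
$e^\lambda\le2e^\lambda b/\lambda$. If $b<\lambda/2$, the integrand is at most
$(\lambda/2)e^{\lambda/2}\le2e^\lambda/\lambda$. This proves \eqref{kappa}.

Next we show that
\begin{align}\label{param}
\log\E\big[e^{-s(F-\E[F])}\big]\le\frac{\kappa(\lambda)^2\sigma^2s^2}{2\lambda(\lambda-as)},
\quad 0<as<\lambda.
\end{align}
Suppose first that $\Lambda$ and $\rho$ are finite. Integrating \eqref{kappa} against the
measure $\zeta$ from Lemma \ref{lthree} gives
$\lambda(\E[F]-\E_s[F])\le a\Ent+\kappa(\lambda)\sigma\sqrt{2\Ent}$. By \eqref{entropy},
the left-hand side of \eqref{param} is therefore at most
\begin{align*}
\frac{s\kappa(\lambda)\sigma}{\lambda}\sqrt{2\Ent}-\frac{\lambda-as}{\lambda}\,\Ent,
\end{align*}
and maximizing over $\Ent\ge0$ gives \eqref{param}.

In general, fix $a'\in(a,\lambda/s)$ and Borel sets $C_j\uparrow\Y$ with $\rho(C_j)<\infty$. Let
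\begin{align*}
\Y_j:=\Big\{y\in C_j:\int_{\F'_y\cap\F_j}\rho(K)\,\Lambda(dK)\le a'\Lambda(\F'_y\cap\F_j)\Big\}.
\end{align*}
The restrictions of $\Lambda$ to $\F_j$ and of $\rho$ to $\Y_j$ are finite and satisfy
\eqref{average} with $a'$. Let $F_j\le F$ be the corresponding covered mass.
By \eqref{average}, $\rho$-a.e.\ point lies in $\Y_j$ for all large $j$. Dominated
convergence shows that $F_j\to F$ almost surely and in $L^2(\P)$. Letting $j\to\infty$
and then $a'\downarrow a$, we obtain \eqref{param}.

The choice $\lambda=1+as$ gives \eqref{lowmgf}. For \eqref{lowtail} put
$w:=\omega(ar/\sigma^2)$, $\lambda:=1+w/2$ and $s:=w\lambda/(a(1+w))$. Then
$\kappa(\lambda)^2\sigma^2\le e^w\sigma^2=ar/w$, and \eqref{param} yields
\begin{align*}
\log\P(F-\E[F]\le-r)\le\frac{rw}{2a(1+w)}-\frac{rw(2+w)}{2a(1+w)}=-\frac{rw}{2a}.
\end{align*}
The second inequality in \eqref{lowtail} follows from $\omega(x)\ge x/(1+x)$, which for
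$x=we^w$ amounts to $e^{-w}+w\ge1$.
\end{proof}

For small $ar/\sigma^2$ the exponent in \eqref{lowtail} is asymptotic to $r^2/(2\sigma^2)$.
This is optimal, by the central limit theorem in Example \ref{ebinomial}.
The next example deals with the opposite regime.

\begin{Ex}\label{elower}\rm
Let $\Y=\{1,\ldots,n\}^n$ and let $\rho$ be uniform with total mass $na$. Give each of
the $n^2$ sets $\{y:y_i=j\}$ the intensity $c/n$, where $c>0$. Every particle has measure
$a$, and $\gamma(x,y)$ is $c/n$ times the number of coordinates in which $x$ and $y$ agree.
Thus $\E[F]=na(1-e^{-c})$, $\P(F=0)=e^{-nc}$ and, as $n\to\infty$,
\begin{align*}
\sigma^2=n^2a^2e^{-2c}\Big(\Big(1+\frac{e^{c/n}-1}{n}\Big)^n-1\Big)\sim na^2ce^{-2c}.
\end{align*}
For $r=\E[F]$ we get $ar/\sigma^2\to x_c:=(1-e^{-c})e^{2c}/c$, while
\begin{align*}
-\log\P(F-\E[F]\le-r)=\frac ra\cdot\frac{c}{1-e^{-c}}.
\end{align*}
As $c\to\infty$ we have $\omega(x_c)\sim\log x_c\sim2c$, so \eqref{lowtail} has the correct
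leading constant. Bennett's inequality with variance $\sigma^2$ and jump size $a'$ would
give an exponent asymptotic to $(r/a')\log x_c$. It therefore fails for the lower tail
whenever $a'<2a$.
\end{Ex}

\begin{Rem}\rm
Let $S(s)$ be the supremum of $\sigma^{-2}\log\E[e^{-s(F-\E[F])}]$ over all models
covered by Theorem \ref{tlower} with a given $a$. Then
\begin{align*}
\frac1{48}\cdot\frac{s^2e^{2as}}{(1+as)^3}\le S(s)\le2e^2\cdot\frac{s^2e^{2as}}{(1+as)^3},\quad s>0.
\end{align*}
The upper bound is contained in \eqref{lowmgf}. If $z:=as\ge4$, take $c=z-1$ in Example
\ref{elower}. The event $\{F=0\}$ alone shows that
$\log\E[e^{-s(F-\E[F])}]\ge n(1-ze^{1-z})\ge n/2$, whence $S(s)\ge s^2e^{2z}/(2e^2z^3)$.
If $z<4$, Example \ref{ebinomial} with $\beta\uparrow1$ gives $S(s)\ge\phi(z)/a^2\ge s^2/2$,
while $e^{2z}/(1+z)^3\le24$. So \eqref{lowmgf} is optimal up to an absolute factor for
every $s$. In contrast to the upper tail, we have not determined the extremal function exactly.
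\end{Rem}

\section{Stationary Boolean models}

Let $\Y=\R^d$ and write $|\cdot|$ for Lebesgue measure. Let $\Q$ be a $\sigma$-finite
measure on the closed sets of positive finite volume, and suppose that
\begin{align*}
\Lambda=\iint\I\{K+x\in\cdot\}\,dx\,\Q(dK).
\end{align*}
Put $\gamma_i:=\int|K|^i\,\Q(dK)$ for $i=1,2$ and assume that $0<\gamma_1<\infty$.
Given a closed window $W$ with $0<|W|<\infty$, we take $\rho:=|W\cap\cdot|$, so that
$F=|Z\cap W|$. As shown in \cite[Section 4]{GL}, the measure $\Lambda$ is $\sigma$-finite,
\eqref{first} holds and $\gamma(y)=\gamma_1$ for all $y$. The volume fraction is
$p:=1-e^{-\gamma_1}$, and $\E[F]=p|W|$.

With $C(x):=\int|K\cap(K+x)|\,\Q(dK)$ we have $\gamma(x,y)=C(x-y)$. Define
\begin{align*}
\bar\sigma^2(K):=\int_K\int_K\chi(x,y)\,dx\,dy,\qquad
\bar\sigma^2:=\int\bar\sigma^2(K)\,\Q(dK)=(1-p)^2\int\big(e^{C(x)}-1\big)\,dx.
\end{align*}
Integrating $\Gamma$ over $W^2$ gives
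\begin{align}\label{asvar}
\sigma^2=(1-p)^2\int|W\cap(W+x)|\big(e^{C(x)}-1\big)\,dx\le\bar\sigma^2|W|,
\end{align}
and $\sigma^2/|W|\to\bar\sigma^2$ under dilation of $W$. So $\bar\sigma^2$ is the
asymptotic variance of the covered volume. By \eqref{chibound},
\begin{align}\label{asbound}
\bar\sigma^2(K)\le\frac{p(1-p)}{\gamma_1}|K|^2,\qquad\bar\sigma^2\le p(1-p)\frac{\gamma_2}{\gamma_1}.
\end{align}

\begin{Theorem}\label{tstat}
The empirical volume fraction $\hat p:=|Z\cap W|/|W|$ satisfies
\begin{align}\label{s1}
\P(\hat p\ge p+r)\le\exp\Big(|W|\inf_{s\ge0}\Big(\int\frac{\phi(s|K|)}{|K|^2}\,
\bar\sigma^2(K)\,\Q(dK)-sr\Big)\Big),\quad r>0.
\end{align}
If $|K|\le a$ for $\Q$-a.e.\ $K$, then $\beta:=\bar\sigma^2/(a(1-p))$ lies in $(0,p]$, and
\begin{align}\label{s2}
\P(\hat p\ge p+r)\le\exp\Big(-\frac{(1-p)|W|}{a(1-\beta)}\,
I\Big(\beta+\frac{1-\beta}{1-p}\,r,\beta\Big)\Big),\quad0\le r\le1-p.
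\end{align}
If $\gamma_2<\infty$, then
\begin{align}\label{s3}
\P(\hat p\le p-r)\le\exp\Big(-\frac{\gamma_1r|W|}{2\gamma_2}\,
\omega\Big(\frac{\gamma_2r}{\gamma_1\bar\sigma^2}\Big)\Big),\quad r>0.
\end{align}
\end{Theorem}
\begin{proof}
Theorem \ref{tupper} applies, since $\rho(K)\le|W|$. The function $\phi(su)/u^2$ increases
in $u$, and $\rho(K+z)\le|K|$. Moreover, by the translation invariance of $\chi$,
\begin{align*}
\int\sigma^2(K+z)\,dz=\int_K\int_K\chi(x,y)\,|(W-x)\cap(W-y)|\,dx\,dy\le|W|\,\bar\sigma^2(K).
\end{align*}
This proves \eqref{s1}. In the bounded case, \eqref{asbound} gives $\beta\le p$, and
\eqref{asvar} gives $\sigma^2\le am\beta$ with $m=(1-p)|W|$. So \eqref{s2} follows from
Theorem \ref{tbinomial}. Finally,
$\int_{\F'_y}\rho(K)\,\Lambda(dK)\le\gamma_2$, so that \eqref{average} holds with
$a=\gamma_2/\gamma_1$. Now \eqref{s3} follows from Theorem \ref{tlower}, \eqref{asvar} and
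the monotonicity of $\omega$.
\end{proof}

\begin{Rem}\rm
As $r\to0$, all three exponents are asymptotic to $-|W|r^2/(2\bar\sigma^2)$, provided in
the case of \eqref{s1} that the integral is finite for some $s>0$. The bound \eqref{s3}
requires no more than $\bar\sigma^2<\infty$, since $\bar\sigma^2\ge(1-p)^2\gamma_2$.
Even without computing $C$ there is a gain: as $q\equiv1-p$, Theorem \ref{tupper} shows
that the constant $p/\gamma_1$ in \cite[Theorem 4.2]{GL} can be replaced by
$p(1-p)/\gamma_1$.
\end{Rem}

\begin{Ex}\rm
Let $d=1$ and let the particles be unit intervals with intensity $\gamma_1$. Then
$C(x)=\gamma_1(1-|x|)_+$ and $\bar\sigma^2=2e^{-2\gamma_1}\phi(\gamma_1)/\gamma_1$.
For a long interval $W$, the bound \eqref{GLbound} works with the variance $p$ per unit
length. For $\gamma_1=3$ we have $p\approx0.950$ and $\bar\sigma^2\approx0.0266$. For
small deviations, the exponents in Theorem \ref{tstat} are thus about $36$ times larger.
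This ratio grows like $\gamma_1e^{\gamma_1}/2$ as $\gamma_1\to\infty$.
\end{Ex}

\end{document}
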